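\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{tab}[equation]{Table}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\cK{{\mathcal K}}
\def\Fbar{\overline{\mathbb F}}
\def\Ebar{\overline E}
\def\Tb{\breve T}
\def\Nb{\breve N}
\def\a{\alpha}
\def\G{\Gamma}
\def\ot{\otimes}
\def\on{\operatorname}

\begin{document}
\title[Fixed points of Adams operations]
{Fixed points of Adams operations on $p$-compact groups and Tezuka's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tezuka conjectured that a finite Chevalley group $G(\F_q)$ has the same mod $p$ cohomology as the free loop space of $BG$ if $q\equiv1$ mod $p$ (mod 4 if $p=2$). We show that this is false at every prime, even additively. We prove the module form of the conjecture for all connected $p$-compact groups under a congruence determined by the Coxeter numbers, and for all simply connected ones when $q\equiv1$ mod $p^2$. At the prime 2 this settles the module form for simply connected groups, including $E_6$, $E_7$, and $E_8$.
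\end{abstract}
\maketitle

\section{Introduction}\label{intro}
By the classification in \cite{AGMV} and \cite{AG2}, a connected $p$-compact group is the product of a $p$-completed compact Lie group and some exotic factors. Davis (\cite{Da}) completed the computation of their $v_1$-periodic homotopy groups by means of Adams operations, and described their homotopy types, relying in part on the homotopy fixed-point theory of Broto and M{\o}ller (\cite{BM}). Here we study the homotopy fixed points of the Adams operations themselves, and ask whether the underlying space of the group remains visible in their homology.

Homology and cohomology have coefficients in $\F_p$ unless others are shown, and $\nu(-)$ denotes the exponent of $p$. Let $(BX,X)$ be a connected $p$-compact group of dimension $d$. For a $p$-adic unit $q$, let $\psi^q:BX\to BX$ be the unstable Adams operation, and let $BX(q)$ be the space of paths in $BX$ from a variable point $b$ to $\psi^q(b)$. There is a fibration
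\begin{equation}\label{fib}X\to BX(q)\to BX.\end{equation}
If $q=1$, the total space is the free loop space $LBX$. If $X$ is the $p$-completion of a Lie group $G$ and $q$ is a prime power, it is the $p$-completed classifying space of the finite Chevalley group $G(\F_q)$, by Friedlander (\cite{Fr}).\footnote{We use the same letter for a compact connected Lie group and for the split reductive group with the same root datum.}

On the evidence of calculations going back to Quillen (\cite{Q2}), Tezuka (\cite{Te}) proposed that the rings $H^*(BG(\F_q))$ and $H^*(LBG)$ are isomorphic whenever $q\equiv1$ mod $p$, or mod 4 if $p=2$. See \cite{KK} for the case in which $H^*(BG)$ is polynomial. The closest work to ours is that of Grodal and Lahtinen (\cite{GL}). They say that $BX(q)$ has a {\it fundamental class} if $H_d(X)\to H_d(BX(q))$ is nonzero. They show that this implies an isomorphism
\begin{equation}\label{iso}H^*(BX(q))\approx H^*(LBX)\end{equation}
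of $H^*(BX)$-modules, which induces an isomorphism of the rings associated to the Serre filtrations. We call this the {\it module form} of the conjecture.

Under Tezuka's congruence, Grodal and Lahtinen obtain a fundamental class for every simply connected $X$ having no factor in the list
\begin{equation}\label{eight}E_6,E_7,E_8\ (p=2);\qquad F_4,E_6,E_7,E_8\ (p=3);\qquad E_8\ (p=5).\end{equation}
They also obtain one for any $X$ when $q$ is sufficiently close to 1. They knew of no case in which the class vanishes.

Our results fall into three cases.
\begin{enumerate}
\item {\it All connected groups.} Let $h$ be the least common multiple of the Coxeter numbers of the simple Lie factors of $X$. We prove in Theorem \ref{cox} that $BX(q)$ has a fundamental class if $\nu(q-1)>\nu(h)$. No knowledge of $H^*(BX)$ is used.
\item {\it Simply connected groups.} We prove in Theorem \ref{sc} that $q\equiv1$ mod $p^2$ suffices, including in all eight cases of (\ref{eight}). When $p=2$, this is exactly Tezuka's congruence. For example, $H^*(BE_8(\F_q);\F_2)\approx H^*(LBE_8;\F_2)$ for every odd prime power $q$.
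\item {\it Counterexamples.} Let $G=SL_{p^m}/\mu_p$. We prove in Theorem \ref{counter} that if $1\le\nu(q-1)\le m-2$, then $H^i(BG(\F_q))$ and $H^i(LBG)$ have different dimensions for infinitely many $i$. Thus the conjecture is false at every prime, and no congruence independent of $G$ can repair it. Since here $h=p^m$, the exponent in (1) is within 2 of best possible.
\end{enumerate}

Two things are left open. We do not decide the five odd-primary cases of (\ref{eight}) when $\nu(q-1)=1$, and we do not show that (\ref{iso}) can be chosen multiplicative before passing to associated graded rings.

\section{Homological sections}\label{secsec}
In this section, we recast the existence of a fundamental class in a form to which norms and transfers can be applied.

For a fibration $E\to B$ with connected fibers, let $\cC(E)$ be the local system $b\mapsto C_*(E_b;\F_p)$. It is an object of the $\infty$-category of functors from $B$ to chain complexes over $\F_p$. There is an augmentation $\epsilon:\cC(E)\to\F_p$ to the constant system. By a {\it homological section} we mean a map $s:\F_p\to\cC(E)$ with $\epsilon s\simeq1$.

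The following is a version of the theorem of \cite{GL} quoted above. We include its short proof.

\begin{prop}\label{GLprop} If $(\ref{fib})$ has a homological section, then $BX(q)$ has a fundamental class. Moreover, there is an isomorphism $(\ref{iso})$ of $H^*(BX)$-modules which induces an isomorphism of associated graded rings.
\end{prop}
\begin{proof}
Let $\cC=\cC(BX(q))$. The top homology class of the fiber defines a map $\F_p[d]\to\cC$, since $BX$ is simply connected. The algebra $H^*(X)$ satisfies Poincar\'e duality, so cap product with this class is an equivalence $\cC^\vee[d]\simeq\cC$. Under it, $s$ corresponds to a class in $H^d(BX(q))$ which takes the value 1 on the top class of $X$. This proves the first statement.

Concatenating a loop at $b$ with a path from $b$ to $\psi^q(b)$ gives a map $\cC(LBX)\ot\cC\to\cC$. Combining it with $s$ gives $\cC(LBX)\to\cC$. Over a point $b$, the cycle $s_b$ is homologous to a single path, because the fiber is connected. So on fibers this map is induced by concatenation with that path, and is an equivalence.

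Dualizing and taking global sections gives (\ref{iso}), together with an isomorphism of Serre spectral sequences. On $E_2=H^*(BX)\ot H^*(X)$ the latter is induced by a homotopy equivalence of fibers. It is therefore multiplicative on $E_2$, and hence on $E_\infty$.
\end{proof}

Homological sections pull back along maps of base spaces, and push forward along fiberwise maps $E'\to E$. The next lemma gives two further constructions. Part (a) is the transfer of Becker and Gottlieb (see \cite{Dw}), and part (b) is the norm of Evens (\cite{Ev}).

\begin{lem}\label{ops} a. Let $B$ be connected, and let $g:B'\to B$ be a fibration whose fiber has finite total homology and Euler characteristic prime to $p$. If $g^*E\to B'$ has a homological section, then so does $E\to B$.

b. Let $\rho:B'\to B$ be a finite covering, and let $E'\to B'$ have a homological section. Then so does the fibration $\rho_*E'\to B$ whose fiber over $b$ is $\prod_{\rho(b')=b}E'_{b'}$.
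\end{lem}
\begin{proof}
a. The system $\cC(B')$ of fiberwise chains of $g$ is dualizable. The trace of its diagonal is a map $\F_p\to\cC(B')$ whose composite with the augmentation is the Euler characteristic. A homological section of $g^*E$ is adjoint to a map $\cC(B')\to\cC(E)$ compatible with augmentations. Compose the two maps, and divide by the Euler characteristic.

b. Sending a local system $\mathcal L$ on $B'$ to the system $b\mapsto\bigotimes_{\rho(b')=b}\mathcal L_{b'}$ is a functor. It takes $\F_p$ to $\F_p$ and, by the K\"unneth theorem, $\cC(E')$ to $\cC(\rho_*E')$. Apply it to $s$ and $\epsilon$.
\end{proof}

If $L$ is a local system of finitely generated free $\Z_p$-modules on $B$, a class $u\in H^2(B;L)$ classifies a twisted principal fibration $E(u)\to B$ with fiber $K(L,1)$. We call a local system {\it monomial} if it is $\rho_*\Lambda'$ for a finite covering $\rho:B'\to B$ and a system $\Lambda'$ of rank 1 on $B'$. Direct sums and pullbacks of monomial systems are monomial.

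\begin{lem}\label{mono} Let $i:\Lambda\to L$ be a map of local systems with $\Lambda$ monomial. For every $y\in H^2(B;\Lambda)$, the fibration $E(i_*(py))$ has a homological section.
\end{lem}
\begin{proof}
There is a fiberwise map $E(py)\to E(i_*(py))$, so it suffices to treat $E(py)$. Write $\Lambda=\rho_*\Lambda'$, and let $y'\in H^2(B';\Lambda')$ correspond to $y$ under Shapiro's isomorphism. Then $E(py)=\rho_*E(py')$.

The fiber of $E(py')$ is a $p$-completed circle. So there is a Gysin triangle
$$\cC(E(py'))\xrightarrow{\ \epsilon\ }\F_p\longrightarrow(\Lambda'/p)[2],$$
whose second map is, up to sign, the reduction of $py'$ mod $p$. This is zero, and so $\epsilon$ has a right inverse. Now apply Lemma \ref{ops}b.
\end{proof}

\section{The Coxeter bound and the simply connected cases}\label{possec}
In this section, we prove our two existence theorems. Write $X=G_p\times X'$, where $G_p$ is the $p$-completion of a compact connected Lie group $G$ and $X'$ is a product of exotic groups. Let $h$ be the least common multiple of the Coxeter numbers of the simple factors of the Lie algebra of $G$, with $h=1$ if there are none.

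\begin{thm}\label{cox} If $X$ is a connected $p$-compact group and $\nu(q-1)>\nu(h)$, then $BX(q)$ has a fundamental class.
\end{thm}

\begin{thm}\label{sc} If $X$ is a simply connected $p$-compact group and $q\equiv1$ mod $p^2$, then $BX(q)$ has a fundamental class.
\end{thm}

The idea is to restrict (\ref{fib}) to the normalizer of a maximal torus. There it receives a map from a torus fibration whose characteristic class restricts on the torus to $q-1$ times the identity. Multiplication by $h$ factors through a monomial lattice built from the roots, and one further factor of $p$ lets us apply Lemma \ref{mono}.

\begin{proof}[Proof of Theorem \ref{cox}]
By the K\"unneth theorem, a product has a fundamental class if its factors do. The exotic groups are simply connected and do not occur in (\ref{eight}). At odd primes they are therefore covered by \cite{GL}. The same is true of the one exotic 2-compact group: its Weyl group contains $-1$, so that $\psi^{-q}\simeq\psi^q$ and we may assume $q\equiv1$ mod 4. Hence we may suppose that $X=G_p$.

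Let $T$ be a maximal torus of $G$, with Weyl group $W$ and set of roots $\Phi$. Put $L=\pi_1(T)\ot\Z_p$ and $\Tb=L\ot\Z/p^\infty$. Fix a Chevalley basis with root vectors $e_\a$, and let $\cT$ be the associated Tits group (\cite{Ti}). It normalizes $T$ and maps onto $W$, its intersection with $T$ is generated by the elements $\a^\vee(-1)$, and it permutes the $e_\a$ up to sign.

Let $\Nb$ be the group generated by $\cT$ and the torsion of $T$, modulo the torsion of $T$ of order prime to $p$. It is an extension of $W$ by $\Tb$, and each of its elements can be written $t\tau$ with $t\in\Tb$ and $\tau$ in the image of $\cT$. Let $BN$ be the fiberwise $p$-completion of $B\Nb$ over $BW$. The fiber of the inclusion $g:BN\to BX$ has finite total homology and Euler characteristic 1.

The operation $\psi^q$ restricts along $g$ to the self-map $\sigma$ of $BN$ induced by
$$t\tau\mapsto t^q\tau.$$
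See \cite{AG1} and \cite{AG2}. When $q$ is a prime power, this is just the action of Frobenius on the normalizer of a split torus, since Frobenius fixes $\cT$.

The map $\sigma$ lies over $BW$, and $BN\to BW$ has fiber $K(L,2)$. So the paths from $b$ to $\sigma(b)$ within a fiber form a fibration $E(u)\to BN$, where $u\in H^2(BN;L)$ is the difference class of $\sigma$ and the identity. Up to sign, $u$ is the image under the connecting homomorphism
$$H^1(\Nb;\Tb)\to H^2(\Nb;L)=H^2(BN;L)$$
of the cocycle $c(n)=\sigma(n)n^{-1}$. Writing coefficient groups additively,
\begin{equation}\label{cocycle}c(t\tau)=(q-1)t.\end{equation}
There is a fiberwise map $E(u)\to g^*BX(q)$. By Lemma \ref{ops}a and Proposition \ref{GLprop}, it suffices to give $E(u)$ a homological section.

Let $\Lambda$ be the $W$-module of functions $a:\Phi\to\Z_p$ with $a(-\a)=-a(\a)$. It is monomial, the covering having fiber $\Phi/\pm1$. Let $h_\a$ be the Coxeter number of the component of $\Phi$ which contains $\a$. Define equivariant maps $j:L\to\Lambda$ and $i:\Lambda\to L$ by
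$$j(x)(\a)=\a(x),\qquad i(a)=\sum_{\a\in\Phi/\pm1}\frac h{h_\a}\,a(\a)\,\a^\vee.$$

For an irreducible component $\Phi_0$ of rank $r$, the operator $x\mapsto\sum_{\Phi_0/\pm1}\a(x)\a^\vee$ on the span of its coroots commutes with the Weyl group, and so is a scalar. Its trace is $|\Phi_0|$, which is $r$ times the Coxeter number. Therefore $ij$ is multiplication by $h$ on the span of all the coroots. It is zero on $L^W$. It follows that $k=h-ij$ is a map $L\to L^W$ which annihilates the coroots. Consequently
$$z_0(t\tau)=k(t)$$
is a well-defined homomorphism $\Nb\to L^W\ot\Z/p^\infty$.

Next we extend $j$ to a cocycle. Let $n$ lie in the group generated by $\cT$ and the torsion of $T$, and have image $w$ in $W$. Then
$$\on{Ad}(n)e_\a=\zeta_{w\a}(n)\,e_{w\a}$$
for certain roots of unity $\zeta_\beta(n)$. Invariance of the Killing form gives $\zeta_{-\beta}(n)=\zeta_\beta(n)^{-1}$. The $p$-primary components of these numbers therefore define a cocycle
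$$z:\Nb\to\Lambda\ot\Z/p^\infty,\qquad z(t\tau)=j(t)+z(\tau).$$
Since $\cT$ acts on root vectors by signed permutations, $z(\tau)=0$ if $p$ is odd, and $2z(\tau)=0$ if $p=2$.

Put $b=(q-1)/h$. By hypothesis $b\in p\Z_p$, and so $bz(\tau)=0$ in either case. Hence
$$i(bz(t\tau))+bz_0(t\tau)=b(ij+k)(t)=(q-1)t=c(t\tau).$$
Thus $u$ is the image of a class divisible by $p$ under a map $\Lambda\oplus L^W\to L$. The source of this map is monomial, so Lemma \ref{mono} provides the required section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sc}]
A simply connected $X$ is a product of simple groups. By the result of \cite{GL} recalled in Section \ref{intro}, we need only consider those in (\ref{eight}). Table \ref{tbl} gives the modulus supplied by Theorem \ref{cox}.

\begin{center}
\begin{minipage}{4.5in}
\begin{tab}\label{tbl}{\bf The eight exceptional cases}
\begin{center}
\begin{tabular}{c|c|c|c}
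Group&$h$&Prime&$p^{1+\nu(h)}$\\
\hline
$F_4$&$12$&$3$&$9$\\
$E_6$&$12$&$2$&$8$\\
$E_6$&$12$&$3$&$9$\\
$E_7$&$18$&$2$&$4$\\
$E_7$&$18$&$3$&$27$\\
$E_8$&$30$&$2$&$4$\\
$E_8$&$30$&$3$&$9$\\
$E_8$&$30$&$5$&$25$
\end{tabular}
\end{center}
\end{tab}
\end{minipage}
\end{center}

\medskip
Only $E_6$ at 2 and $E_7$ at 3 remain. Embed each of these groups in $E_8$ by the inclusion of Dynkin diagrams. This is compatible with Tits groups, and so embeds $\Nb$ in the corresponding group for $E_8$. The coroot lattices of $E_6$ and $E_7$ have determinants 3 and 2, respectively, which are units at the primes in question. Hence orthogonal projection is a $W$-equivariant retraction $r$ of the $p$-adic $E_8$ lattice onto $L$.

Now take $\Lambda$, $i$, $j$, and $z$ for $E_8$, and restrict them to $\Nb$. We have $rij=30$ on $L$, and $b=(q-1)/30$ lies in $p\Z_p$. Therefore the cocycle (\ref{cocycle}) equals $ri(bz)$, and Lemma \ref{mono} applies as before.
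\end{proof}

\begin{cor}\label{E78} Let $G$ be $E_8$ or either form of $E_7$. For every odd prime power $q$, there is an isomorphism of $H^*(BG;\F_2)$-modules
$$H^*(BG(\F_q);\F_2)\approx H^*(LBG;\F_2).$$
In particular, the mod $2$ Betti numbers of $G(\F_q)$ do not depend on $q$.
\end{cor}
\begin{proof}
The Weyl group contains $-1$, so $\psi^{-1}\simeq1$ and $BX(q)\simeq BX(-q)$ over $BX$. One of $\pm q$ is congruent to 1 mod 4. Apply Theorem \ref{cox}.
\end{proof}

\begin{rmk}{\rm Let $p$ be odd and $q$ any $p$-adic unit, and write $q=\omega q'$ with $\omega^{p-1}=1$ and $q'\equiv1$ mod $p$. By \cite{BM}, $BX(q)\simeq BY(q')$, where $BY$ is the homotopy fixed-point space of $\langle\omega\rangle$ on $BX$. If $X$ is simply connected, so is $Y$. Thus Theorem \ref{sc} identifies $H^*(BX(q))$ with $H^*(LBY)$ whenever $q^{p-1}\equiv1$ mod $p^2$. The group $Y$ may be exotic: for $E_8$ at 5 with $\omega$ of order 4, it is the group $X_{31}$ studied in \cite{Da}.}
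\end{rmk}

\section{The counterexamples}\label{negsec}
In this section, we show that Tezuka's conjecture fails. Throughout, $n=p^m$ with $m\ge2$, $G=SL_n/\mu_p$, and $q$ is a prime power congruent to 1 mod $p$. Put
$$e=n+1,\qquad\zeta=-\exp(\pi\sqrt{-1}/e).$$
Then $\zeta^2$ has order $e$, and $(-\zeta)^e\ne1$.

\begin{thm}\label{counter} The Poincar\'e series of $H^*(LBG)$ and of $H^*(BG(\F_q))$ both have a simple pole at $\zeta$. The ratio of the first residue to the second is
$$\frac{p^{m-1}}{\gcd(p^{m-1},q-1)}.$$
Hence, if $\nu(q-1)\le m-2$, then $\dim H^i(LBG)\ne\dim H^i(BG(\F_q))$ for infinitely many $i$, and there is no fundamental class.
\end{thm}

For example, the conjecture fails for $SL_{16}/\mu_2$ with $p=2$ and $q=5$, and for $SL_{27}/\mu_3$ with $p=3$ and $q=4$. The cause is an elementary abelian subgroup whose centralizer is finite and is moved by Frobenius. The number $\zeta$ is chosen so that only this centralizer contributes to the pole.

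We begin with the group theory, which is the same for the compact group and for $G(\Fbar_q)$. Let $\widetilde E\subset SL_n$ be the $m$-fold tensor power of the group generated by a cyclic permutation matrix of size $p$ and the diagonal matrix of $p$th roots of unity. Its image $E_0$ in $G$ is elementary abelian of rank $2m$, and maps isomorphically to a subgroup $\Ebar$ of $PGL_n$.

The following facts about this Heisenberg group are standard. The group $\Ebar$ is its own centralizer in $PGL_n$. Its normalizer acts on it through the full symplectic group $Q=Sp_{2m}(\F_p)$ of the commutator pairing. Every elementary abelian subgroup of $PGL_n$ of rank $2m$ with nondegenerate pairing is conjugate to $\Ebar$.

The preimage of $\Ebar$ in $G$ is the finite abelian group
$$C=E_0\times Z,\qquad Z=\mu_n/\mu_p\approx\Z/p^{m-1},$$
and its normalizer $N_C$ satisfies $N_C/C=Q$. The Frobenius $F$ acts on $C$ as the $q$th power map.

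Call an elementary abelian $p$-subgroup $A$ of $G$ {\it large} if its image $\overline A$ in $PGL_n$ is conjugate to $\Ebar$. A large subgroup lies in exactly one conjugate of $C$, namely its centralizer. An elementary abelian subgroup which contains a large one is large.

\begin{lem}\label{large} Let $g\in G$ normalize an elementary abelian $p$-subgroup $A$. If $g$ has an eigenvalue of order $e$ on $A\ot\Fbar_p$, then $A$ is large.
\end{lem}
\begin{proof}
Let $\widetilde A\subset SL_n$ be the preimage of $A$. Commutators give an alternating pairing $A\times A\to\mu_p$. Let $A_0$ be its radical.

The preimage $\widetilde A_0$ is abelian. Its character group is generated by its weights in the standard representation. There are at most $n$ of these, and $g$ permutes them. So the eigenvalues of $g$ on $A_0$ have order at most $n$, and the given eigenvalue occurs on $A/A_0$.

Since $p$ has order $2m$ mod $e$, the rank of $A/A_0$ is at least $2m$. The irreducible representations of $\widetilde A$ which are nontrivial on $\mu_p$ have dimension $|A/A_0|^{1/2}$, which is at least $n$. Hence the standard representation is irreducible, $\widetilde A_0$ consists of scalars, and $\overline A=A/A_0$ is nondegenerate of rank $2m$.
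\end{proof}

We treat the two cohomology rings together. Each is a Borel cohomology ring $H_\G^*(M)$, with notation as follows.
\begin{itemize}
\item For $LBG$, the group $\G$ is the compact group $G$, acting on $M=G$ by conjugation. Put $\Pi=D=C$.
\item For $G(\F_q)$, the group $\G$ is $G(\F_q)$, and $M$ is a point. Put $\Pi=C/C^{q-1}$ and $D=C^F$.
\end{itemize}
In the first case $Q$ acts on $\Pi$ by conjugation. In the second it acts by the twisted conjugation $x\mapsto gxF(g)^{-1}$, for $g\in N_C$. This makes sense because $F$ fixes $\Ebar$ pointwise, so that $gF(g)^{-1}\in C$. In both cases $D$ is the product of $E_0$ and a nontrivial cyclic subgroup of $Z$.

We use the results of Quillen (\cite{Q1}). The ring $R=H^{\rm ev}(B\G)$ is Noetherian, and $H^*_\G(M)$ is a finitely generated $R$-module. The variety of $R$ over $\Fbar_p$ is the disjoint union, over conjugacy classes of elementary abelian subgroups $A$, of the quotients $V_A^+/N_\G(A)$. Here $V_A^+$ is the complement in $A\ot\Fbar_p$ of the hyperplanes defined over $\F_p$.

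For large $A$, let $f_A\in H^*(BA)$ be the pullback of the product of the Bocksteins of all nonzero classes in $H^1(B\overline A)$. For other $A$, let $f_A=0$. This family is compatible with conjugation and restriction. By Quillen's $F$-isomorphism theorem, some power of it is the restriction of a homogeneous class $f\in R$.

\begin{lem}\label{pole} If a finitely generated graded $R$-module is annihilated by a power of $f$, then its Poincar\'e series has no pole at $\zeta$.
\end{lem}
\begin{proof}
Let $J\subset R$ be the ideal generated by the homogeneous elements whose degree is not divisible by $2e$. Its zeros are the points fixed by $\mu_e\subset\Fbar_p^\times$, where $\lambda$ acts in degree $2i$ by $\lambda^i$.

Suppose that a nonzero fixed point is represented by $\xi\in V_A^+$. Then some element of $N_\G(A)$ multiplies $\xi$ by a generator of $\mu_e$. By Lemma \ref{large}, $A$ is large, and so $f(\xi)\ne0$.

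Thus $R/(J,f)$ is finite dimensional. Our module is therefore finitely generated over a polynomial ring on finitely many elements of degrees $2i$ with $e\nmid i$. None of the corresponding denominators $1-t^{2i}$ vanishes at $\zeta$.
\end{proof}

The next lemma is a case of the localization principle of Quillen and Duflot (\cite{Q1}, \cite{Du}). We give the argument in the form that we need.

\begin{lem}\label{loc} There is a map of finitely generated graded $R$-modules
$$H^*_\G(M)\to\prod_{x\in\Pi/Q}H^*(BD)^{Q_x}$$
which becomes an isomorphism when $f$ is inverted. Here $Q_x$ is the stabilizer of $x$.
\end{lem}
\begin{proof}
Let $D'$ range over representatives of the conjugacy classes of centralizers in $\G$ of large subgroups of $\G$, and put $Q'=N_\G(D')/D'$. We first show that, for every finite $\G$-complex $Y$,
\begin{equation}\label{galois}H^*_\G(Y)[f^{-1}]\approx\prod_{D'}\bigl(H^*_{D'}(Y)[f^{-1}]\bigr)^{Q'}.\end{equation}

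The group $Q'$ acts faithfully on the image $\overline{D'}$ of $D'$ in $PGL_n$. It therefore acts freely on the complement of the rational hyperplanes in $\overline{D'}\ot\Fbar_p$. The modules on the right of (\ref{galois}) are equivariant modules over the coordinate ring of this complement, because $f$ restricts to a power of its defining equation, up to nilpotents. By Galois descent, taking $Q'$-invariants of such modules is exact. So both sides of (\ref{galois}) are cohomology theories in $Y$.

Embed $\G$ in a unitary group $U(r)$, and let $P=U(r)/(\Z/p)^r$. For each closed subgroup $K$ of $\G$, the ring $H^*_K(Y)$ is the equalizer of
$$H^*_K(Y\times P)\rightrightarrows H^*_K(Y\times P\times P),$$
by \cite{Q1}. The isotropy groups of $Y\times P$ and $Y\times P\times P$ are elementary abelian. By induction on cells, it suffices to prove (\ref{galois}) for $Y=\G/A$ with $A$ elementary abelian.

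If $A$ is not large, both sides vanish. If it is large, it lies in a conjugate of exactly one $D'$, and we may assume $A\subset D'$. Only this factor contributes. The points of $\G/A$ whose isotropy group in $D'$ is large form the subset $N_\G(D')/A$, and we may restrict to this subset after inverting $f$. Its $D'$-equivariant cohomology is $\on{Map}(Q',H^*(BA))$, whose invariants are $H^*(BA)$. This proves (\ref{galois}).

For $LBG$, the only $D'$ is $C$. The points of $M=G$ fixed by a large subgroup of $C$ are the points of $C$. So the right side of (\ref{galois}) is obtained from $\on{Map}(C,H^*(BC))^Q$ by inverting $f$, as claimed.

For $G(\F_q)$, the centralizers in question are the groups $(gCg^{-1})^F$ with $g^{-1}F(g)\in C$. Indeed, $F$ must act trivially on the image of $gCg^{-1}$ in $PGL_n$, and $\Ebar$ is its own centralizer. Each of these groups is isomorphic to $C^F=D$, since $C$ is abelian. By Lang's theorem, their conjugacy classes in $G(\F_q)$ correspond to the orbits of $N_C$ on $C$ under twisted conjugation, and their normalizers correspond to the stabilizers. Dividing by $C$, we obtain the orbits of $Q$ on $\Pi$, with $Q'=Q_x$.
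\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Write $P(-)$ for Poincar\'e series, and use $\sim$ to mean that the difference of two rational functions has no pole at $\zeta$. By Lemmas \ref{pole} and \ref{loc},
\begin{equation}\label{sum}P(H^*_\G(M))\sim\sum_{x\in\Pi/Q}P\bigl(H^*(BD)^{Q_x}\bigr).\end{equation}

The order of $Q_x$ may be divisible by $p$, but Molien's formula still gives the polar part. To see this, let $U$ be a finite dimensional $\F_p[Q_x]$-module. The groups $H^1(Q_x;U\ot H^*(BD))$ are finitely generated $R$-modules which vanish when $f$ is inverted, by the descent used above. By Lemma \ref{pole}, the polar part at $\zeta$ of $P((U\ot H^*(BD))^{Q_x})$ is therefore additive on short exact sequences in $U$.

If $U$ is projective, this series equals
$$\frac1{|Q_x|}\sum_w\chi_U(w)\chi(w,t),$$
summed over the elements of $Q_x$ of order prime to $p$. Here $\chi_U$ is the Brauer character of $U$, and $\chi(w,t)$ is the graded Brauer character of $H^*(BD)$. The projectives span the Grothendieck group rationally. So the formula holds up to $\sim$ for every $U$, and in particular for $U=\F_p$.

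The cohomology of $BD$ has the character of an exterior algebra tensored with a polynomial algebra, also when $p=2$. Since $Q$ acts trivially on $Z$,
$$\chi(w,t)=\frac1{1-t}\cdot\frac{\det(1+tw)}{\det(1-t^2w)},$$
where the determinants are formed from the Brauer lifts of the eigenvalues of $w$ on $\Ebar$. These eigenvalues are closed under inversion. So there can be a pole at $\zeta$ only if $w$ lies in the set $\cK$ of elements of $Q$ having the eigenvalue $\zeta^2$.

Because $p$ has order $2m$ mod $e$, all elements of $\cK$ have the same irreducible characteristic polynomial. They have order $e$, and they share one function $\chi(w,t)=\chi(t)$. Its pole at $\zeta$ is simple, and is not cancelled by the numerator, since $(-\zeta)^e\ne1$. The set $\cK$ is nonempty: identify $\Ebar$ with $\F_{p^{2m}}$, with a symplectic form invariant under the cyclic group of elements of norm 1 over $\F_{p^m}$, which has order $e$.

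Now (\ref{sum}) becomes
$$P(H^*_\G(M))\sim\chi(t)\sum_{x\in\Pi/Q}\frac{|Q_x\cap\cK|}{|Q_x|}=\frac{\chi(t)}{|Q|}\sum_{w\in\cK}|\Pi^w|.$$

An element $w\in\cK$ acts on the abelian $p$-group $\Pi$ by an affine map of order prime to $p$, and so has a fixed point. Its linear part acts trivially on the image of $Z$, and without nonzero fixed points on the quotient $\Ebar$. Hence $|\Pi^w|$ is the order of the image of $Z$ in $\Pi$. This is $p^{m-1}$ for $LBG$, and $\gcd(p^{m-1},q-1)$ for $G(\F_q)$, which gives the stated ratio.

If these two numbers differ, the difference of the two Poincar\'e series has a pole, and so is not a polynomial. Then (\ref{iso}) fails, and by \cite{GL} there is no fundamental class.
\end{proof}

\begin{thebibliography}{AGMV}
\bibitem[AG1]{AG1} K. K. S. Andersen and J. Grodal, {\em Automorphisms of $p$-compact groups and their root data}, Geom. Topol. {\bf 12} (2008) 1427--1460.
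\bibitem[AG2]{AG2} K. K. S. Andersen and J. Grodal, {\em The classification of 2-compact groups}, J. Amer. Math. Soc. {\bf 22} (2009) 387--436.
\bibitem[AGMV]{AGMV} K. K. S. Andersen, J. Grodal, J. M. M{\o}ller, and A. Viruel, {\em The classification of $p$-compact groups for $p$ odd}, Ann. of Math. {\bf 167} (2008) 95--210.
\bibitem[BM]{BM} C. Broto and J. M. M{\o}ller, {\em Chevalley $p$-local finite groups}, Algebr. Geom. Topol. {\bf 7} (2007) 1809--1919.
\bibitem[Da]{Da} D. M. Davis, {\em Homotopy type and $v_1$-periodic homotopy groups of $p$-compact groups}, Topology Appl. {\bf 156} (2008) 300--321.
\bibitem[Du]{Du} J. Duflot, {\em Localization of equivariant cohomology rings}, Trans. Amer. Math. Soc. {\bf 284} (1984) 91--105.
\bibitem[Dw]{Dw} W. G. Dwyer, {\em Transfer maps for fibrations}, Math. Proc. Cambridge Philos. Soc. {\bf 120} (1996) 221--235.
\bibitem[Ev]{Ev} L. Evens, {\em A generalization of the transfer map in the cohomology of groups}, Trans. Amer. Math. Soc. {\bf 108} (1963) 54--65.
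\bibitem[Fr]{Fr} E. M. Friedlander, {\em \'Etale homotopy of simplicial schemes}, Ann. of Math. Studies {\bf 104}, Princeton, 1982.
\bibitem[GL]{GL} J. Grodal and A. Lahtinen, {\em String topology of finite groups of Lie type}, arXiv:2003.07852.
\bibitem[KK]{KK} D. Kishimoto and A. Kono, {\em On the cohomology of free and twisted loop spaces}, J. Pure Appl. Algebra {\bf 214} (2010) 646--653.
\bibitem[Q1]{Q1} D. Quillen, {\em The spectrum of an equivariant cohomology ring, I, II}, Ann. of Math. {\bf 94} (1971) 549--572, 573--602.
\bibitem[Q2]{Q2} D. Quillen, {\em On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. {\bf 96} (1972) 552--586.
\bibitem[Te]{Te} M. Tezuka, {\em On the cohomology of finite Chevalley groups and free loop spaces of classifying spaces}, S\=urikaisekikenky\=usho K\=oky\=uroku {\bf 1057} (1998) 54--55.
\bibitem[Ti]{Ti} J. Tits, {\em Normalisateurs de tores, I. Groupes de Coxeter \'etendus}, J. Algebra {\bf 4} (1966) 96--116.
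\end{thebibliography}
\end{document}
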